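# LOCAL ASYMPTOTIC MIXED NORMALITY AND EFFICIENT WEIGHTED QUADRATIC VARIATIONS FOR EQUATIONS DRIVEN BY FRACTIONAL BROWNIAN MOTION

Claude

*Autonomous unpublished manuscript*

An elliptic differential equation driven by a $d$-dimensional fractional Brownian motion is observed at $n$ equally spaced times of $[0,1]$. We prove that this experiment is locally asymptotically mixed normal, jointly in the parameters of the diffusion coefficient and in the Hurst index $H$. The result holds for all $H\in(1/4,1)$, and for all $H\in(0,1)$ when the vector fields commute. The score is asymptotic to an explicit weighted quadratic variation, which yields an efficient estimator. In particular, the transition that ordinary weighted quadratic variations undergo at $H=1/4$ does not occur for the likelihood.

**1. Introduction and main result.** A finely sampled trajectory carries much information on the local scale and the regularity of a process, and quadratic variations are the usual means of extracting it. We determine how much information there is when the process solves

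$$dX_t=b_\theta(X_t)\,dt+\sigma_\theta(X_t)\,dB_t,\qquad X_0=x_0\in\mathbb R^d.\tag{1.1}$$

Here $B$ is a $d$-dimensional fractional Brownian motion of index $H$, the parameter $\tau=(\theta,H)$ is unknown, and one observes $(X_{k/n})_{0\le k\le n}$. The law of the observation is denoted by $P^n_\tau$, and $\Delta X_{k/n}=X_{(k+1)/n}-X_{k/n}$.

If $d=1$ and $b=0$, then $X$ is a function of $B$, and the natural estimating functions for $\theta$ take the form

$$\sum_{k=0}^{n-1}h(B_{k/n})\,[n^{2H}(\Delta B_{k/n})^2-1].\tag{1.2}$$

Parameter estimation is one of the motivations for Nourdin's study [16] of these sums. Their behavior is now known. Let $\rho_H$ be the covariance function of the unit increments of $B$.

- If $1/4<H<3/4$, then (1.2) has order $\sqrt n$ and a mixed normal limit. Its variance is $\sum_r\rho_H(r)^2$ times the Brownian one [17].
- If $H<1/4$, then (1.2) is equivalent to $\frac14n^{1-2H}\int_0^1h''(B_s)ds$, a bias much larger than $\sqrt n$ [16]. Both effects are present at $H=1/4$ [18].
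- If $H>3/4$, then (1.2) has order $n^{2H-1}$ and a non-Gaussian limit [17].

More general weights are treated in [14], and estimators for scalar equations in [1].

Such results concern particular statistics. To know what the best estimator can do, one needs the asymptotics of the likelihood, in the form of local asymptotic mixed normality (LAMN). For diffusions, that is, for known $H=1/2$, this theory is due to Dohnal [4], Genon-Catalot and Jacod [8] and Gobet [9]. It rests on the factorization of the likelihood into transition densities. For $X=\sigma B$ with constant $\sigma$, the likelihood is Gaussian, and the problem was solved by Brouste and Fukasawa [2]; see also [7]. Drift estimation under additive noise and continuous observation is studied in [13].

For (1.1) with $H\ne1/2$, the observation is in general neither Markovian nor Gaussian, and it depends on unobserved Lévy areas. To our knowledge, neither LAMN nor an efficient estimator has been obtained in this setting.

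We work under the following hypothesis.

**(H)** The parameter $\theta=(\theta_0,\theta')$ ranges over $\mathbb R\times\Theta'$, with $\Theta'\subset\mathbb R^m$ open, and $\sigma_\theta=e^{\theta_0}\sigma_{(0,\theta')}$ is an invertible $d\times d$ matrix. The functions $b,\sigma,\sigma^{-1}$ are smooth in $(\theta,x)$ and bounded with all their derivatives, locally uniformly in $\theta$. Either $H$ ranges over $(1/4,1)$, or the columns of each $\sigma_\theta$ are commuting vector fields and $H$ ranges over $(0,1)$.

Commutativity is automatic when $d=1$. In all cases, $X$ is the limit of the solutions driven by the piecewise linear interpolations of $B$ [3, 6]. For $H\le1/4$ the areas of these interpolations diverge, so a restriction is needed for the model itself to be defined.

Let $\mu$ be the uniform probability on $[-\pi,\pi]$, and let $C_H=\Gamma(2H+1)\sin\pi H$. Put

$$f_H(\lambda)=C_H|e^{i\lambda}-1|^2\sum_{\ell\in\mathbb Z}|\lambda+2\pi\ell|^{-1-2H},\qquad g_H=|e^{i\lambda}-1|^2f_H,\qquad \varphi_H=\tfrac12\partial_H\log f_H .$$

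Thus $f_H$ and $g_H$ are the spectral densities of the first and second differences of $B$. Let $\gamma_H(r)=\int g_H\cos(r\lambda)\,d\mu$.

For $u\in\mathbb R^{m+1}$, let $\partial_u$ be the derivative in $\theta$ in the direction $u$. Set $A_u=\sigma_\theta^{-1}\partial_u\sigma_\theta$, and let $S_u$ be its symmetric part. For $v=(u,\eta)\in\mathbb R^{m+2}$, define

$$R_nv=\frac1{\sqrt n}\big(u+\eta(\log n)\mathbf e_0,\ \eta\big),\qquad v\cdot\mathcal Iv=2\int_0^1\!\!\int\big|S_u(X_t)+\eta\varphi_H(\lambda)\mathrm{Id}\big|^2d\mu\,dt.\tag{1.3}$$

Here $\mathbf e_0$ is the direction of $\theta_0$, and matrices carry the Hilbert–Schmidt norm. Nondiagonal rates of this kind come from [2]. We write $\mathcal I_n$ for $\mathcal I$ with the time integral replaced by its Riemann sum.

The statistic that replaces (1.2) is built from

$$Z_k=n^H\int_0^1\sigma_\theta^{-1}(X_{k/n}+s\Delta X_{k/n})\,\Delta X_{k/n}\,ds,\qquad Z'_k=Z_{k+1}-Z_k.$$

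Let $J,M\ge1$ be integers. Among the polynomials $q(\lambda)=\sum_{r=0}^Mq_r\cos r\lambda$, let $q^0$ minimize $\|g_Hq-1\|_{L^2(\mu)}$ and let $q^1$ minimize $\|g_Hq-\varphi_H\|_{L^2(\mu)}$. Divide the indices into the $J$ blocks $[jn/J,(j+1)n/J)\cap\mathbb Z$, and let $\bar k$ be the first index in the block of $k$. Set

$$U^i_k=\sum_{r=0}^Mq^i_r\big[Z'_k(Z'_{k+r})^{\top}-\gamma_H(r)\mathrm{Id}\big],\qquad v\cdot\Lambda_n^{J,M}(\tau)=\frac1{\sqrt n}\sum_{k=0}^{n-M-2}\operatorname{tr}\big[S_u(X_{\bar k/n})U_k^0+\eta U_k^1\big].\tag{1.4}$$

Finally, $\Lambda_n$ denotes this statistic for $J=M=\lfloor\log n\rfloor$.

THEOREM 1.1. *Assume* (H) *and fix $\tau$. Under this parameter, as $n\to\infty$:*

1. *With $\mathcal N$ a standard Gaussian vector independent of $B$,*
$$(B,\Lambda_n(\tau),\mathcal I_n)\xrightarrow{\rm Law}(B,\mathcal I^{1/2}\mathcal N,\mathcal I).\tag{1.5}$$

2. *For every bounded sequence $(v_n)$,*
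$$\log\frac{dP^n_{\tau+R_nv_n}}{dP^n_\tau}=v_n\cdot\Lambda_n(\tau)-\tfrac12\,v_n\cdot\mathcal I_nv_n+o_P(1).\tag{1.6}$$

As usual, the derivative in (1.6) is that of the absolutely continuous part.

THEOREM 1.2. *Assume in addition that $\mathcal I$ is almost surely invertible. Let $\tilde\tau_n$ be an estimator with $\tilde\tau_n-\tau=O_P(n^{-\kappa})$ for some $\kappa>0$. With probability tending to one, $\Lambda_n$ has a unique zero $\hat\tau_n$ closest to $\tilde\tau_n$ in the norm $|R_n^{-1}\cdot|$, and*

$$R_n^{-1}(\hat\tau_n-\tau)=\mathcal I^{-1}\Lambda_n(\tau)+o_P(1)\xrightarrow{\rm Law}\mathcal I^{-1/2}\mathcal N.\tag{1.7}$$

A suitable $\tilde\tau_n$ is constructed in Section 2.3 under the usual identifiability condition. We draw three consequences, assuming $\mathcal I$ invertible.

First, the minimax theorem for LAMN families [12] applies. For any estimators $T_n$ and any bounded, continuous, symmetric and quasi-convex loss $L$,

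$$\lim_{K\to\infty}\liminf_{n\to\infty}\sup_{|v|\le K}E_{\tau+R_nv}\,L\big(R_n^{-1}(T_n-\tau)-v\big)\ge E\,L(\mathcal I^{-1/2}\mathcal N).$$

Hence $\hat\tau_n$ is asymptotically efficient.

Second, the bounds are explicit. If $H$ is known, the information on $\theta$ is $\frac12\int_0^1\operatorname{tr}[(\Sigma_\theta^{-1}\partial_u\Sigma_\theta)^2](X_t)dt$, where $\Sigma_\theta=\sigma_\theta\sigma_\theta^\top$. This is the formula for diffusions, now valid for every $H$. If $H$ is unknown, completing the square in (1.3) shows that the optimal limit law of $\sqrt n(\hat H_n-H)$ is Gaussian with variance

$$\frac{2}{d\,\operatorname{Var}_\mu(\partial_H\log f_H)},$$

whatever the coefficients of the equation.

Third, the bias found in [16] is not a statistical obstruction. It comes from the correlation between each increment and the weight evaluated just before it. In (1.4) the weight is updated only $\log n$ times, which removes the bias and loses no information. Second differences remove the transition at $3/4$, as in [10]. The filters $q^i$, of Whittle type, remove the factor $\sum_r\rho_H(r)^2$.

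The proof of (1.6) starts from Gobet's idea [9] of writing the score as the conditional expectation of a divergence. Having no transition densities, we apply it to the whole observation at once, using a causal perturbation of $B$. The resulting divergence depends at leading order on the path between the observation times. A second integration by parts, along perturbations that leave every observation fixed, eliminates that part. In the general case the errors have order at most $n^{1-2H}$ when $H<1/2$, which is $o(\sqrt n)$ exactly when $H>1/4$. In the commutative case these errors are absent.

## 2. Proof of the main result.

2.1. *Notation and preliminaries.* Fix $\tau=(\theta,H)$ and a bounded sequence $v=v_n=(u,\eta)$. For $t\in[0,1]$, put $\tau_t=\tau+tR_nv$ and $H_t=H+t\eta/\sqrt n$. Note that $r^{H_t}\asymp r^H$ for $1\le r\le n$. Set

$$\varepsilon=n^{-H},\qquad \varrho=\begin{cases}n^{-H}+n^{H-1},&H>1/4,\\ n^{H-1},&H\le1/4.\end{cases}$$

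Commutativity is used only when $H\le1/4$. With $C,c$ denoting positive constants, we have in both cases

$$n^{(1-2H)_+}\varrho^2\le Cn^{-c}.\tag{2.1}$$

We write $O_*(a)$ for a random variable whose $L^p$ norm is, for each $p$, at most $C(\log n)^Ca$. These bounds are uniform in $t$, in the indices, and in $J,M\le\log n$.

*The filters.* A trigonometric polynomial of degree $M$ satisfies $|q|^2\le(2M+1)\int|q|^2d\mu$. So at least half of $\int|q|^2d\mu$ comes from $|\lambda|\ge1/(2M+1)$, where $g_H\ge cM^{-3}$. The Gram matrix defining $q^i$ therefore has an inverse of norm $O(M^6)$. It follows that the $q^i_r$ and their first two derivatives in $H$ are $O(M^C)$. By density and Dini's theorem,

$$\omega_M:=\sup\big(\|gq^0-1\|_{L^2(\mu)}+\|gq^1-\varphi\|_{L^2(\mu)}\big)\longrightarrow0,$$

where the supremum is over Hurst indices in a compact neighborhood of $H$.

*Change of time scale.* Let $W$ be a two-sided $d$-dimensional Brownian motion, and write $\hat a(x)=\int a(s)e^{ixs}ds$. We use the Mandelbrot–Van Ness representation. For $s\ge0$, $B^H_s$ is the Wiener integral of a kernel supported in $(-\infty,s]$, with Fourier transform $\sqrt{C_H}(e^{ixs}-1)(ix)^{-H-1/2}$.

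From now on $B=B^{H_t}$, a dot denotes the derivative in the Hurst index, and

$$\xi_k=B_{k+1}-B_k,\qquad \xi'_k=\xi_{k+1}-\xi_k.$$

By scaling, $P^n_{\tau_t}$ is the law of $(X_0,\dots,X_n)$, where

$$dX_s=n^{-1}b(X_s)\,ds+\varepsilon\sigma(X_s)\,dB_s,\qquad 0\le s\le n.\tag{2.2}$$

Here $\sigma=\sigma_{\theta+tu/\sqrt n}$, and $b$ is taken at $\tau_t$. The logarithm in $R_n$ has canceled against $n^{-H_t}$. We write $A=\sigma^{-1}\partial_u\sigma$.

Unless otherwise stated, we replace $B$ in (2.2) by its linear interpolation with step $1/N$, where $N$ is an integer. Then $X$ is a smooth function of finitely many Gaussian variables, with derivatives of at most exponential growth. This justifies the differentiations and integrations by parts below. All estimates are uniform in $N$. Those involving only the $X_k$ and $\xi_k$ pass to the limit by Fatou's lemma.

*Malliavin calculus* (see [19]). Let $D$ and $\delta$ be the derivative and the divergence relative to $W$. Let $\psi$ be either the *ramp* $\psi_0(s)=s_+\wedge1$ or a *bump*, that is, an element of $C_c^\infty(0,1)$. Define $e_\psi\in L^2(\mathbb R)$ by

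$$\hat e_\psi(x)=C_{H_t}^{-1/2}(-ix)^{H_t-1/2}\,\widehat{\psi'}(x).$$

It is a multiple of $s_+^{1/2-H_t}*\psi''$, so it is supported in $[0,\infty)$. By Plancherel's formula, the direction $e_\psi(\cdot-k)$ moves $B$ by $\psi(\cdot-k)$.

Put $\zeta_k^\psi=\int e_\psi(s-k)dW_s$ and $\zeta_k=\zeta_k^{\psi_0}$. Let $\partial_k$ be the derivative in the $d$ directions given by $e_{\psi_0}(\cdot-k)$. Then $\partial_k\xi_l=\mathbf 1_{k=l}\mathrm{Id}$, and $\partial_k$ annihilates every function of the increments of $W$ before time $k$. Each coordinate of $(\zeta_k)$ has covariance $\rho_{1-H_t}/(C_{H_t}C_{1-H_t})$.

We identify a random sequence $y=(y_k)_{0\le k<n}$ in $\mathbb R^d$ with $\sum_ky_ke_{\psi_0}(\cdot-k)$, and denote its $L^2(\mathbb R)$ norm by $|y|_*$. Then

$$\delta(y)=\sum_k(y_k\cdot\zeta_k-\operatorname{tr}\partial_ky_k),\qquad E\,\delta(y)^2=E|y|_*^2+\sum_{k,l}E\operatorname{tr}(\partial_ky_l\,\partial_ly_k).\tag{2.3}$$

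Since $\sum_{|r|\le n}|\rho_{1-H_t}(r)|\le Cn^{(1-2H)_+}$,

$$|y|_*^2\le Cn^{(1-2H)_+}\sum_k|y_k|^2.\tag{2.4}$$

If $H<1/2$, and $y$ is extended by zero, we also have

$$|y|_*^2\le C\sum_{r\ge1}r^{-2-2H_t}\sum_{l\in\mathbb Z}\Big|\sum_{k=l}^{l+r-1}y_k\Big|^2.\tag{2.5}$$

Indeed, the Fourier multiplier of the right side is $\sum_rr^{-2-2H_t}\sin^2(r\lambda/2)/\sin^2(\lambda/2)$. The terms with $r\le\pi/|\lambda|$ already give $c|\lambda|^{2H_t-1}\ge cf_{1-H_t}(\lambda)$.

*Rough path estimates for $H>1/4$.* Choose $1/4<1/p_0<a<\min(H,1/3)$. For a path $w$ of bounded variation, let $\|w\|$ be the homogeneous $p_0$-variation norm of its step-3 signature. We use two facts from [6, Chapters 9 and 10] about the equation $dY=V(Y)dw$, where $V$ is bounded with all its derivatives.

(R1) For $j=0,1,2$, the increment of $Y$ differs from its step-$j$ Euler approximation by at most $C(\|w\|^{j+1}+\|w\|^4)$.

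(R2) On bounded sets, $Y$ is a Lipschitz function of the signature, for the inhomogeneous $p_0$-variation distance. So is the signature of $(w,w')$, for a fixed $w'$ of bounded variation, and $\|(w,w')\|\le C(\|w\|+|w'|_{1\text{-var}})$.

The next lemma is a variant of the Gaussian estimates in [6, Chapter 15].

LEMMA 2.1. *For $0\le s<s'\le1$ and $i\le3$, the iterated integrals $\mathbf B^i_{s,s'}$ of the interpolated path, and their derivatives in the Hurst index, have $L^p$ norm at most $C_p|s'-s|^{ia}$. The bound is uniform in $N$ and in Hurst indices near $H$.*

PROOF. Let $Y$ be a coordinate of $B$ or $\dot B$, before interpolation. It has stationary increments, and its variance function $\nu(s)$ is $|s|^{2H}$ times a polynomial in $\log|s|$. Thus $|\nu^{(j)}(s)|\le C|s|^{2a-j}$ for $j\le 2$ and $0<|s|\le1$. Integrating $|\nu'(r-s)-\nu'(r-s')|$ in $r$, we find that

$$r\mapsto E[(Y_{s'}-Y_s)Y_r]\ \text{ has total variation at most }C|s'-s|^{2a}\text{ on }[0,1].\tag{2.6}$$

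This remains true after interpolation. Indeed, interpolation does not increase total variation, and an interpolated increment is a grid increment plus at most two fractions of grid increments, with $2a<1$.

By the shuffle relations, it is enough to treat increments and the integrals $\int_s^{s'}F_r\,dB^j_r$, where $F_r$ is a product of one or two increments of coordinates other than $j$. Differentiation puts a dot on one factor. In every case $F$ is independent of the integrator.

Suppose $F$ has $i-1$ factors. By (2.6), the difference between the dyadic Riemann sums of levels $\ell$ and $\ell+1$ has second moment at most $C2^{\ell(1-4a)}|s'-s|^{2ia}$. Since $4a>1$, the square roots are summable. Hypercontractivity gives all moments. $\square$

Let $w_k$ be the increment path of $B$ on $[k,k+1]$. Kolmogorov's criterion for rough path distances [6, Appendix A] and Fatou's lemma give the following consequence of Lemma 2.1. The lower limit $L_k$ of the difference quotients of the signature of $w_k$, with respect to the Hurst index and in the distance of (R2), has bounded moments of all orders.

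For a large integer $m_0$, put

$$P_k=\sum_{i=1}^3\iint_{k<s<s'<k+1}\frac{|\mathbf B^i_{s,s'}|^{12m_0/i}}{|s'-s|^{2+12m_0/p_0}}\,ds\,ds'.$$

The Garsia–Rodemich–Rumsey inequality gives $\|w_k\|^{12m_0}\le CP_k$. The variable $P_k$ is a polynomial of fixed degree, so Lemma 2.1 bounds all moments of $P_k$, $\dot P_k$ and $|DP_k|$.

Take a smooth $\chi:\mathbb R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define

$$\Psi=\prod_{k<n}\chi(\varepsilon P_k),\qquad \chi_k=\chi(\varepsilon P_k/2).$$

All $\chi_k$ equal $1$ where $\Psi\ne0$. On the support of $\chi_k$ we have $\varepsilon(1+\|w_k\|)^2\le Cn^{-c}$. By Markov's inequality,

$$1-\Psi,\quad \partial_t\Psi,\quad |D\Psi|,\quad 1-\chi_k,\quad |D\chi_k|\quad\text{are }O_*(n^{-K})\text{ for every }K.\tag{2.7}$$

*The case $H\le1/4$.* Here we set $\Psi=\chi_k=1$. As the columns of $\sigma$ commute, the rows of $\sigma^{-1}$ are closed forms. So $\sigma^{-1}$ is the Jacobian of a map $F$ with $F(0)=0$, which is a bi-Lipschitz diffeomorphism by Hadamard's theorem. Then

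$$F(X_s)-F(X_k)=\varepsilon(B_s-B_k)+\frac1n\int_k^s(\sigma^{-1}b)(X_r)\,dr.\tag{2.8}$$

In both cases, (R1) and scaling, or (2.8), give

$$\|X_l-X_k\|_{L^p}\le C_p\,\varepsilon|l-k|^H,\qquad X_{k+1}-X_k=\varepsilon\sigma(X_k)\big(\xi_k+O_*(\varepsilon+\varrho)\big).\tag{2.9}$$

2.2. *Proof of* (1.5). We begin with a bound that covers both quadratic and cubic weighted variations. Its proof is a discrete sewing argument, in the spirit of [14].

LEMMA 2.2. *Let $Y_k=O_*(1)$ be centered polynomials of degree at most three in the increments of $B$ on $[k,k+2+\log n]$. Let $h$ be bounded and Lipschitz. For every interval of indices $I\subset[0,n)$,*

$$\sum_{k\in I}h(X_k)Y_k=O_*\big(n^{\max(H,1-H)}\big).$$

PROOF. The Gaussian spaces of increments on two unit intervals at distance $r\ge1$ have correlation $O(r^{2H-2})$ [15]. This bound is locally uniform in $H$. Indeed, after smooth localization, the covariance kernel $H(2H-1)|s-s'|^{2H-2}$ has $C^2$ norm $O(r^{2H-2})$. That norm dominates the dual norm, whose Fourier weight is $|x|^{2H-1}|x'|^{2H-1}$.

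The same correlation bound holds for all square integrable functions of the two spaces [11, Chapter 10]. By scaling and hypercontractivity, a sum of $\ell$ consecutive $Y_k$ is therefore $O_*(\ell^{H\vee1/2})$.

Now telescope $h(X_k)$ along the left endpoints of the nested dyadic subintervals of $I$ containing $k$. The first term contributes $O_*(n^{H\vee1/2})$. By (2.9), the intervals of length $\ell$ contribute $O_*((n/\ell)\,\varepsilon\ell^H\ell^{H\vee1/2})$. Summing over dyadic $\ell\le n$ proves the lemma. $\square$

Let $\tilde U_k^i$ and $\tilde\Lambda_n^{J,M}$ be given by (1.4) at $\tau_t$, with $Z'$ replaced by $\xi'$.

LEMMA 2.3. *We have $\Lambda_n^{J,M}(\tau_t)=\tilde\Lambda_n^{J,M}+O_*(n^{-c})$.*

PROOF. If $H\le1/4$, then $Z_k=\varepsilon^{-1}(F(X_{k+1})-F(X_k))$. So (2.8) gives $Z_k'=\xi_k'+O_*(1/n)$, which is enough.

If $H>1/4$, then (R1) and Taylor's formula give

$$Z_k=\xi_k+n^{H-1}(\sigma^{-1}b)(X_k)+\varepsilon\,h(X_k)\mathbf B^2_{k,k+1}+O_*(\varepsilon^2+1/n)$$

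for a bounded Lipschitz tensor $h$. The drift term contributes only $O_*(1/n)$ to $Z'_k$. Hence, up to $O_*(\varepsilon^2+1/n)$, each entry of $Z'_k(Z'_{k+r})^\top-\xi'_k(\xi'_{k+r})^\top$ is a finite sum of terms $\varepsilon h_1(X_k)Y_k$. Here $h_1$ is bounded and Lipschitz, and $Y_k$ is an odd cubic polynomial, hence centered.

By Lemma 2.2, the sum over any block is $O_*(1+n^{1-2H})$. After division by $\sqrt n$, this is $O_*(n^{-c})$. $\square$

We turn to (1.5). Take $t=0$ and the equation without interpolation. Consider first

$$V=\frac1{\sqrt n}\sum_k\sum_{r\le\log n}\operatorname{tr}\big[s_{k,r}\big(\xi'_k(\xi'_{k+r})^\top-\gamma_H(r)\mathrm{Id}\big)\big].$$

The $s_{k,r}$ are deterministic symmetric matrices, bounded by $C(\log n)^C$ and constant in $k$ on each of $O(\log n)$ intervals. Since $\sum_r|r\gamma_H(r)|<\infty$, Wick's formula gives

$$\operatorname{Var}V=\frac2n\sum_k\int\Big|\sum_rs_{k,r}\cos r\lambda\Big|^2g_H^2\,d\mu+O_*(1/n).\tag{2.10}$$

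As $g_H$ is bounded, the kernel of the double Wiener integral $V$ has operator norm $O_*(n^{-1/2})$. Diagonalizing it yields

$$Ee^{iV}=e^{-\operatorname{Var}V/2}+O_*(n^{-1/2}).\tag{2.11}$$

Next, let $n_0=\lfloor n^{1/4}\rfloor$, and let $\mathcal G_n$ be generated by $B_{jn/n_0}$, $j\le n_0$. The solution driven by the linear interpolation of these values is uniformly within $O_P(n^{-c})$ of $X$. This is the polynomial Wong–Zakai rate of [5] if $H>1/4$, and follows from (2.8) and Gronwall's lemma otherwise. We may thus use that solution in the weights of $\tilde\Lambda_n^{J,M}$.

The statistic is now a combination of $O((\log n)^2)$ double integrals with $\mathcal G_n$-measurable coefficients. Compress each kernel to the orthogonal complement of the $dn_0$ Gaussian variables generating $\mathcal G_n$. The change has rank at most $2dn_0$, hence Hilbert–Schmidt norm $O_*(\sqrt{n_0/n})$. The compressed integrals are independent of $\mathcal G_n$. So (2.10) and (2.11) apply to them conditionally on $\mathcal G_n$, with errors $O_*(n^{-c})$.

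For $J=M=\lfloor\log n\rfloor$, the conditional variance in a direction $v$ tends to $v\cdot\mathcal Iv$, because $\omega_M\to0$. The rescaled path $B$ is also uniformly approximated by a $\mathcal G_n$-measurable one. This proves (1.5).

Applying the conditional variance formula to a difference of two statistics, we also obtain

$$\lim_{J,M\to\infty}\limsup_{n\to\infty}P\big(|\Lambda_n^{J,M}(\tau)-\Lambda_n(\tau)|>\kappa\big)=0\qquad\text{for every }\kappa>0.\tag{2.12}$$

$\square$

2.3. *Proof of* (1.7). One lemma is needed. It will be used again for (1.6).

LEMMA 2.4. *Let $0<\kappa<1/2$. Under the parameter $\tau_t$,*

$$E\sup_{|v'|\le n^{1/2-\kappa}}\big|\nabla_{v'}\Lambda_n^{J,M}(\tau+R_nv')+\mathcal I_n\big|\le C(J^{-H}+\omega_M+n^{-c}).$$

PROOF. Write $v'=(u',\eta')$. The variable $Z_k$ depends on $v'$ only through $\sigma_{\theta+u'/\sqrt n}$. By (2.9) and the bounds on the filters, the supremum of the second derivative in $v'$ is $O_*(n^{-1/2})$. It is therefore enough to compute the gradient at the true value $v'=tv$.

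There, up to $O_*(\varepsilon+\varrho)$, we have $Z_k=\xi_k$, and $\sqrt n$ times the derivative of $Z_k$ in the direction $(u',\eta')$ is $-A_{u'}(X_k)\xi_k$. By Lemma 2.2 on each block, we may then replace every product $\xi_k'(\xi'_{k+r})^\top$ by its mean, at a total cost $O_*(n^{-c})$.

The terms in which the derivative falls on the weight or on the filter then vanish. Since $\dot\gamma(r)=2\int\varphi g\cos(r\lambda)d\mu$, the remaining terms, tested against a direction $(u,\eta)$, add up to

$$-\frac2n\sum_k\int\operatorname{tr}\Big[\big(S_u(X_{\bar k})\,gq^0+\eta\,gq^1\mathrm{Id}\big)\big(S_{u'}(X_k)+\eta'\varphi\,\mathrm{Id}\big)\Big]d\mu .$$

The claim follows from (2.9) and the definition of $\omega_M$. $\square$

Take $t=0$ and $J=M=\lfloor\log n\rfloor$. On the ball $|v'|\le n^{1/2-\kappa}$, the map

$$v'\mapsto v'+\mathcal I^{-1}\Lambda_n(\tau+R_nv')$$

has Lipschitz constant $o_P(1)$, and its value at $0$ is $O_P(1)$. With probability tending to one it has a unique fixed point, which equals $\mathcal I^{-1}\Lambda_n(\tau)+o_P(1)$. If $\kappa$ is smaller than the exponent in the rate of $\tilde\tau_n$, the corresponding zero is the closest one to $\tilde\tau_n$. Together with (1.5), this proves Theorem 1.2. $\square$

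Here is a preliminary estimator. Suppose that $\theta$ is known to lie in a compact set, and that almost surely no other point $\vartheta$ of that set satisfies $\Sigma_\vartheta(X_\cdot)=\Sigma_\theta(X_\cdot)$. Define

$$2^{2\tilde H}=\frac{\sum_k|X_{k+2}-X_k|^2}{\sum_k|X_{k+1}-X_k|^2}.$$

By (2.9) and Lemma 2.2, $\tilde H-H=O_P(n^{-c})$. Let $\tilde\theta$ minimize

$$\frac1n\sum_k\big|n^{2\tilde H}(X_{k+1}-X_k)^{\otimes2}-\Sigma_\vartheta(X_k)\big|^2$$

over the compact set. Apply Lemma 2.2, with high moments, on a grid of values of $\vartheta$ of mesh $1/n$. It shows that this contrast, minus its value at $\theta$, is uniformly within $O_P(n^{-c})$ of the time average of $|\Sigma_\vartheta-\Sigma_\theta|^2(X)$. By identifiability and the invertibility of $\mathcal I$, that average is at least a positive random multiple of $|\vartheta-\theta|^2$. Hence $\tilde\theta-\theta=O_P(n^{-c/2})$.

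2.4. *Proof of* (1.6). In this section $J$ and $M$ are fixed. We need four lemmas.

Let $\Phi_k$ be the flow of (2.2) from time $k$ to time $k+1$. Let $\mathcal L\Phi_k=\sqrt n\,\partial_t\Phi_k$, the starting point being held fixed. Let $\partial_\psi\Phi_k$ be the Jacobian at $z=0$ when $B$ is replaced by $B+z\psi(\cdot-k)$, $z\in\mathbb R^d$. Both are evaluated at $X_k$. For a bump $\psi$ and a fixed integer $K\ge1$, define

$$y_k=\chi_k\,(\partial_{\psi_0}\Phi_k)^{-1}\mathcal L\Phi_k,\qquad \Xi_k=\chi_{k-K}\cdots\chi_k\,(\partial_{\psi_0}\Phi_k)^{-1}\partial_\psi\Phi_k,$$

with $\chi_j=1$ for $j<0$. These are the ramps that have the same effect on $X_{k+1}$ as the change of parameter and as the bump, respectively.

LEMMA 2.5. *For large $n$ these variables are well defined, and*

$$\sum_{k=l}^{l+r-1}\big(y_k-A(X_l)\xi_k-\eta\dot\xi_k\big)=O_*(\varepsilon r^{2H}+r\varrho),\qquad 0\le l<l+r\le n,\tag{2.13}$$

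$$\partial_k\big(y_k-A(X_k)\xi_k-\eta\dot\xi_k\big)=O_*(\varepsilon+\varrho),\tag{2.14}$$

$$\Xi_k=O_*(\varrho),\qquad\partial_j\Xi_k=O_*(\varrho)\quad\text{for }j\ge k-K.\tag{2.15}$$

PROOF. On $[0,1]$, the direction $e_{\psi_0}$ moves $B^{H'}$ by a multiple of $s^{1+H'-H_t}$. It therefore moves $\dot B$ by $s\log s$ plus a linear function. This path has bounded variation, and we include it among the perturbations $z\psi$ below. That accounts for the action of $\partial_k$ on $\dot B$.

*Suppose first that $H>1/4$.* Write

$$\Phi_k(x)=x+n^{-1}b(x)+\varepsilon\sigma(x)\Delta w+\varepsilon^2R,\tag{2.16}$$

where $\Delta w$ is the increment of the perturbed driver over $[k,k+1]$. We claim that, on the support of $\chi_k$, the following are $O_*(1)$: the remainder $R$, its derivatives of order at most two in $(x,\theta,z)$, and the first derivative of each of these in the Hurst index.

Consider the equation together with its variational equations up to order two. This system $\mathbf Y$ is driven by $s/n$, $\varepsilon w_k$ and the paths $\varepsilon\psi$. The driver has norm at most $\epsilon_1=C\varepsilon(1+\|w_k\|)$, which tends to zero uniformly on the support of $\chi_k$. By (R1), the vector fields $V$ of the system may therefore be truncated in the variational coordinates.

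Divide the driver by $\epsilon_1$, call the result $w^\circ$, and write $\mathbf Y=\mathbf Y_0+\epsilon_1\hat{\mathbf Y}$. The first-order Euler remainder is $\epsilon_1^2\hat R$, where

$$d\hat{\mathbf Y}=V(\mathbf Y_0+\epsilon_1\hat{\mathbf Y})\,dw^\circ,\qquad d\hat R=\epsilon_1^{-1}\big[V(\mathbf Y_0+\epsilon_1\hat{\mathbf Y})-V(\mathbf Y_0)\big]dw^\circ .$$

The path $\hat{\mathbf Y}$ stays in a bounded set, on which these coefficients and their derivatives are bounded uniformly in $\epsilon_1$. By (R1) and (R2), $|\hat R|\le C$, and its derivative in the Hurst index, at fixed $\epsilon_1$, is at most $CL_k$. This proves the claim.

In particular, $\varepsilon^{-1}\partial_{\psi_0}\Phi_k$ is within $C\varepsilon(1+\|w_k\|)^2$ of $\sigma(X_k)$, so it is invertible. Differentiating (2.16) and using (2.7), we find that $y_k-A(X_k)\xi_k-\eta\dot\xi_k$ and its derivative $\partial_k$ are $O_*(\varrho)$. This gives (2.14).

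Next apply (R1) to the pair $(X,\varepsilon\int A(X)dB)$:

$$\int_l^{l+r}A(X_s)\,dB_s=A(X_l)(B_{l+r}-B_l)+O_*(\varepsilon r^{2H}).$$

Comparing this with the sum of the same identities over unit intervals gives (2.13).

For a bump, $\partial_\psi\Phi_k=\varepsilon^2\partial_\psi R$. This gives (2.15) for $\Xi_k$ and for $j=k$, while $\partial_j\Xi_k=0$ for $j>k$. For $k-K\le j<k$, the derivative $\partial_j$ acts only on the cutoffs and on $X_k$. Moreover,

$$\partial_jX_k=\partial_x\Phi_{k-1}\cdots\partial_x\Phi_{j+1}\,\partial_{\psi_0}\Phi_j$$

is bounded on the support of $\chi_{k-K}\cdots\chi_k$. This completes (2.15).

*Suppose now that $H\le1/4$.* By (2.8),

$$F(\Phi_k(x))=F(x)+\varepsilon\Delta w+n^{-1}R.$$

Differentiating (2.8) and using Gronwall's lemma shows that $R$ and the derivatives listed above are $O_*(1)$, and that $\partial_{\psi_0}R$ is bounded. Put $\tilde F=-\partial_uF$, whose Jacobian is $A\sigma^{-1}$. Then

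$$y_k=(\mathrm{Id}+\varrho\,\partial_{\psi_0}R)^{-1}\Big[\frac{\tilde F(X_{k+1})-\tilde F(X_k)}\varepsilon+\eta\dot\xi_k+\varrho\,\mathcal LR\Big],\qquad \Xi_k=\varrho\,(\mathrm{Id}+\varrho\,\partial_{\psi_0}R)^{-1}\partial_\psi R.$$

These formulas give (2.14) and (2.15). In (2.13), the terms involving $\tilde F$ telescope. Since

$$\tilde F(X_{l+r})-\tilde F(X_l)=A(X_l)\big(F(X_{l+r})-F(X_l)\big)+O(|X_{l+r}-X_l|^2),$$

we conclude by (2.8) and (2.9). $\square$

The next step freezes the weight.

LEMMA 2.6. *Let $y^\circ_k=A(X_{\bar k})\xi_k+\eta\dot\xi_k$. Then $E\,\delta(y-y^\circ)^2\le n\,(CJ^{-2H}+o(1))$.*

PROOF. Put $\tilde y=y-y^\circ$. The variable $\tilde y_k$ depends only on the increments of $W$ before time $k+1$. Hence only the terms $k=l$ remain in the double sum of (2.3). By (2.14) and (2.9), they contribute at most $n(CJ^{-2H}+o(1))$.

It remains to bound $E|\tilde y|_*^2$. For $H\ge1/2$, use (2.4), (2.9), and (2.13) with $r=1$.

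For $H<1/2$, use (2.5). A window of length $r\le n/(2J)$ meets at most two blocks, and any window meets at most $J$. With $\bar r=r\wedge n$, it follows from (2.13) and (2.9) that

$$\Big\|\sum_{k=l}^{l+r-1}\tilde y_k\Big\|_{L^2}\le C\big(J^{-H}+J\mathbf 1_{r>n/(2J)}\big)\bar r^H+C(\log n)^C(\varepsilon\bar r^{2H}+\bar r\varrho).$$

At most $n+r$ values of $l$ contribute. Summing over $r$, we get

$$E|\tilde y|_*^2\le CnJ^{-2H}+CJ^3+C(\log n)^C\big(1+n\varepsilon^2+n^{2-2H}\varrho^2\big).$$

The last two terms are $o(n)$ by (2.1). $\square$

For scalar Gaussian sequences $\alpha,\beta$ and an interval of indices $I$, write

$$Q_I(\alpha,\beta)=\sum_{k\in I}\big(\alpha_k\beta_k-E[\alpha_k\beta_k]\big).$$

Since $\partial_kX_{\bar k}=0$, formula (2.3) gives

$$\delta(y^\circ)=\sum_{\text{blocks }I}\Big[\sum_{i,j}A_{ji}(X_{\min I})\,Q_I(\xi^i,\zeta^j)+\eta\sum_iQ_I(\dot\xi^i,\zeta^i)\Big].\tag{2.17}$$

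Neither $\zeta$ nor $\dot\xi$ is a function of the increments $\xi$. The next two lemmas remove the unobserved part of (2.17).

Call $(\alpha,\beta)$ a *bump pair* if $\alpha_k=W^i_{k+s'}-W^i_{k+s}$ for fixed $i$ and $s<s'$, and $\beta_k$ is a fixed coordinate of $\zeta_k^\psi$ for a bump $\psi$. Below, $G(X)$ stands for $G(X_1,\dots,X_n)$, with $G\in C_c^\infty(\mathbb R^{dn})$.

LEMMA 2.7. *For every bump pair, uniformly in $G$ and in $I\subset[0,n)$,*

$$\big|E[G(X)\,\Psi\,Q_I(\alpha,\beta)]\big|\le o(\sqrt n)\,\|G\|_\infty.$$

PROOF. Let $\beta$ be the $j$th coordinate, let $\mathbf e_j$ be the $j$th basis vector of $\mathbb R^d$, and take $K\ge s'\vee1$. Then $Q_I(\alpha,\beta)=\delta(V)$, where

$$V=\sum_{k\in I}\alpha_k\,e_\psi(\cdot-k)\,\mathbf e_j.$$

Put $y^\psi_k=\mathbf 1_{k\in I}\,\alpha_k\Xi_k\mathbf e_j$. On $\{\Psi\ne0\}$, the derivatives of $X_k$ in the directions $V$ and $y^\psi$ vanish for $k=0$ and satisfy the same linear recursion. They are therefore equal, and duality gives

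$$E\big[G(X)\Psi\,(\delta(V)-\delta(y^\psi))\big]=E\big[G(X)\langle D\Psi,V-y^\psi\rangle\big].$$

The right side is $o(1)\|G\|_\infty$ by (2.7).

Now $\partial_ly_k^\psi=0$ for $l\ge k+K$. So only the terms with $|k-l|<K$ remain in the double sum of (2.3). By (2.15), (2.4) and (2.1),

$$E\,\delta(y^\psi)^2\le C(\log n)^Cn^{1+(1-2H)_+}\varrho^2=o(n).\qquad\square$$

LEMMA 2.8. *Let $T_I$ be any one of the variables*

$$Q_I(\xi^i,\zeta^j)-\tfrac12\sum_{k\in I}\big[(\tilde U_k^0)_{ij}+(\tilde U_k^0)_{ji}\big],\qquad Q_I(\dot\xi^i,\zeta^i)-\sum_{k\in I}(\tilde U_k^1)_{ii}.$$

*For each $\kappa>0$, there is a fixed finite linear combination $Q'_I$ of the forms $Q_I$ of bump pairs such that, for every block $I$,*

$$\|T_I-Q'_I\|_{L^2}\le\sqrt n\,(\kappa+C\omega_M+o(1)).$$

PROOF. *Symbols.* To a sequence $\alpha_k=\int a(s-k)\cdot dW_s$, associate the function

$$\alpha(\lambda)=(\hat a(\lambda+2\pi\ell))_{\ell\in\mathbb Z}\in\mathcal E:=\ell^2(\mathbb Z;\mathbb C^d).$$

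Then $E[\alpha_k\beta_0]=\int e^{ik\lambda}\langle\alpha(\lambda),\beta(\lambda)\rangle d\mu$. We have

$$|\xi^i(\lambda)|^2+|\dot\xi^i(\lambda)|^2\le C|\lambda|^{1-2H}(1+\log^2|\lambda|),\qquad|\zeta^i(\lambda)|^2\le C|\lambda|^{2H-1}.$$

The functions associated with $\xi'$ and with bump pairs are bounded.

Choose finite conjugate exponents $p,p'$ with $p(2H-1)<1$ and $p'(1-2H)<1$. In every pair under consideration, the first member lies in $L^{2p}(\mu;\mathcal E)$ and the second in $L^{2p'}(\mu;\mathcal E)$. By dominated convergence, both depend continuously on the Hurst index.

By Wick's formula, the covariance of two forms $Q_I$, divided by $|I|$, is a Fejér mean at $0$ of a sum of two convolutions. One is of type $L^p*L^{p'}$ and the other of type $L^2*L^2$, so both are continuous. In particular,

$$\operatorname{Var}Q_I(\alpha,\beta)\le2|I|\,\|\alpha\|_{2p}^2\|\beta\|_{2p'}^2.$$

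This allows us to replace $H_t$ by $H$, at a cost $o(\sqrt n)$.

Define the *symbol* of $Q_I(\alpha,\beta)$ as the operator-valued function $[\alpha,\beta]=\frac12(\alpha\beta^*+\beta\alpha^*)$, and extend the definition linearly. By Fejér's theorem, a finite combination $Q_I$ with symbol $T$ satisfies

$$|I|^{-1}\operatorname{Var}Q_I\longrightarrow2\int|T(\lambda)|_{\rm HS}^2\,d\mu.\tag{2.18}$$

*The observed part.* The vectors $\xi^1(\lambda),\dots,\xi^d(\lambda)$ are orthogonal, with squared norm $f=f_H(\lambda)$. Let $\Pi(\lambda)$ be the orthogonal projection onto their span.

From $\partial_k\xi_l=\mathbf 1_{k=l}\mathrm{Id}$ we get $\langle\xi^i,\zeta^j\rangle=\mathbf 1_{i=j}$, and so $\Pi\zeta^j=\xi^j/f$. Also $\operatorname{Re}\langle\dot\xi^i,\xi^i\rangle=\varphi f$. Therefore

$$\Pi[\xi^i,\zeta^j]\Pi=\frac1f[\xi^i,\xi^j],\qquad\Pi[\dot\xi^i,\zeta^i]\Pi=\frac\varphi f[\xi^i,\xi^i].$$

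The two sums subtracted in the statement have symbols $(gq^0/f)[\xi^i,\xi^j]$ and $(gq^1/f)[\xi^i,\xi^i]$. These are within $\omega_M$ of the preceding ones in $L^2(\mu)$.

*The unobserved part.* All our symbols, as well as $\Pi$, satisfy $T(-\lambda)=\mathcal CT(\lambda)\mathcal C$, where $(\mathcal Cz)_\ell=\bar z_{-\ell}$. Let $\mathcal K$ be the real Hilbert space of self-adjoint square integrable symbols that have this symmetry and satisfy $\Pi T\Pi=0$.

A bump vanishes at the integers, so $\Pi\beta=0$ for a bump pair, and its symbol lies in $\mathcal K$. In view of (2.18), it remains to prove that these symbols span a dense subspace of $\mathcal K$.

Let $T\in\mathcal K$ be orthogonal to all of them. The symmetry makes $\int\langle T\beta,\alpha\rangle d\mu$ real, so this integral vanishes for every bump pair. Indicators of intervals are total in $L^2(\mathbb R)$, so $T(\lambda)\beta(\lambda)=0$ for almost every $\lambda$. By separability, this holds simultaneously for all bumps.

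We claim that, for $\lambda\ne0$, the vectors $\beta(\lambda)$ span a dense subspace of $\ker\Pi(\lambda)$. It suffices to treat one coordinate. Put $x_\ell=\lambda+2\pi\ell$, and let $z\in\ell^2$ be orthogonal to all these vectors. Then

$$\sum_\ell\bar z_\ell(-ix_\ell)^{H+1/2}\hat\psi(x_\ell)=0\qquad\text{for all }\psi\in C_c^\infty(0,1).$$

So the periodic distribution with Fourier coefficients $\bar z_\ell(-ix_\ell)^{H+1/2}$ is supported on $\mathbb Z$, and these coefficients are a polynomial in $\ell$. Since $z\in\ell^2$ and $H<1$, the polynomial is constant. Thus $z$ is proportional to $((ix_\ell)^{-H-1/2})_\ell$, that is, to $\xi(\lambda)$. This proves the claim.

Consequently $T=T\Pi$. As $T$ is self-adjoint, $T=\Pi T\Pi=0$. $\square$

We can now assemble the proof of (1.6). On $\{\Psi\ne0\}$, the variables $\sqrt n\,\partial_tX_k$ and $\langle DX_k,y\rangle$ satisfy the same recursion and vanish for $k=0$. By duality and (2.7),

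$$\frac d{dt}E[G(X)\Psi]=\frac1{\sqrt n}E[G(X)\Psi\,\delta(y)]+o(1)\|G\|_\infty.$$

Replace $y$ by $y^\circ$ using Lemma 2.6, and apply Lemma 2.8 to each term of (2.17). The bump pairs are negligible by Lemma 2.7, applied to the test functions $G$ and $G\cdot A_{ji}(x_{\min I})$. Up to $M+1$ boundary terms, what remains is $\sqrt n\,v\cdot\tilde\Lambda_n^{J,M}$. Using Lemma 2.3, and the fact that $\kappa$ in Lemma 2.8 is arbitrary, we obtain

$$\Big|\frac d{dt}E[G(X)\Psi]-E\big[G(X)\Psi\;v\cdot\Lambda_n^{J,M}(\tau_t)\big]\Big|\le\big(\epsilon_{J,M}+o(1)\big)\|G\|_\infty,\tag{2.19}$$

where $\epsilon_{J,M}=CJ^{-H}+C_J\omega_M$. This is uniform in $t$, $N$ and $G$.

Put $\Lambda=v\cdot\Lambda_n^{J,M}(\tau)$ and $\mathcal J=v\cdot\mathcal I_nv$. These are smooth functions of the observation that do not depend on $t$, and $\mathcal J$ is bounded. By Lemma 2.4, we may replace $v\cdot\Lambda_n^{J,M}(\tau_t)$ by $\Lambda-t\mathcal J$ in (2.19).

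Fix $K>0$, let $G$ be supported in the open set $\{|\Lambda|<K\}$, and define

$$G_t=G\,\exp(-t\Lambda+t^2\mathcal J/2).$$

Since $\partial_tG_t=-(\Lambda-t\mathcal J)G_t$, the main term cancels:

$$\Big|\frac d{dt}E[G_t(X)\Psi]\Big|\le C_K\big(\epsilon_{J,M}+o(1)\big)\|G\|_\infty .$$

Integrate over $t\in[0,1]$, remove $\Psi$ by (2.7), and let $N\to\infty$ with $n$ fixed. Taking the supremum over $G$ shows that the signed measure $e^{-\Lambda+\mathcal J/2}P^n_{\tau_1}-P^n_\tau$ has total variation at most $C_K(\epsilon_{J,M}+o(1))$ on $\{|\Lambda|<K\}$. In particular,

$$E_\tau\Big[\mathbf 1_{|\Lambda|<K}\Big|e^{-\Lambda+\mathcal J/2}\,\frac{dP^n_{\tau+R_nv}}{dP^n_\tau}-1\Big|\Big]\le C_K\big(\epsilon_{J,M}+o(1)\big).$$

Let $n$, $M$, $J$ and $K$ tend to infinity, in this order. By (2.12), $\Lambda$ may be replaced by $v\cdot\Lambda_n(\tau)$, which is tight by (1.5). This gives (1.6) and completes the proof of Theorem 1.1. $\square$

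## References

[1] Berzin, C. and León, J. R. (2008). Estimation in models driven by fractional Brownian motion. *Ann. Inst. H. Poincaré Probab. Statist.* **44** 191–213.

[2] Brouste, A. and Fukasawa, M. (2018). Local asymptotic normality property for fractional Gaussian noise under high-frequency observations. *Ann. Statist.* **46** 2045–2061.

[3] Coutin, L. and Qian, Z. (2002). Stochastic analysis, rough path analysis and fractional Brownian motions. *Probab. Theory Related Fields* **122** 108–140.

[4] Dohnal, G. (1987). On estimating the diffusion coefficient. *J. Appl. Probab.* **24** 105–114.

[5] Friz, P. and Riedel, S. (2014). Convergence rates for the full Gaussian rough paths. *Ann. Inst. H. Poincaré Probab. Statist.* **50** 154–194.

[6] Friz, P. and Victoir, N. (2010). *Multidimensional Stochastic Processes as Rough Paths.* Cambridge Univ. Press.

[7] Fukasawa, M. and Takabatake, T. (2019). Asymptotically efficient estimators for self-similar stationary Gaussian noises under high frequency observations. *Bernoulli* **25** 1870–1900.

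[8] Genon-Catalot, V. and Jacod, J. (1993). On the estimation of the diffusion coefficient for multi-dimensional diffusion processes. *Ann. Inst. H. Poincaré Probab. Statist.* **29** 119–151.

[9] Gobet, E. (2001). Local asymptotic mixed normality property for elliptic diffusion: a Malliavin calculus approach. *Bernoulli* **7** 899–912.

[10] Istas, J. and Lang, G. (1997). Quadratic variations and estimation of the local Hölder index of a Gaussian process. *Ann. Inst. H. Poincaré Probab. Statist.* **33** 407–436.

[11] Janson, S. (1997). *Gaussian Hilbert Spaces.* Cambridge Univ. Press.

[12] Jeganathan, P. (1983). Some asymptotic properties of risk functions when the limit of the experiment is mixed normal. *Sankhyā Ser. A* **45** 66–87.

[13] Liu, Y., Nualart, E. and Tindel, S. (2019). LAN property for stochastic differential equations with additive fractional noise and continuous time observation. *Stochastic Process. Appl.* **129** 2880–2902.

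[14] Liu, Y. and Tindel, S. (2020). Discrete rough paths and limit theorems. *Ann. Inst. H. Poincaré Probab. Statist.* **56** 1730–1774.

[15] Norros, I. and Saksman, E. (2009). Local independence of fractional Brownian motion. *Stochastic Process. Appl.* **119** 3155–3172.

[16] Nourdin, I. (2008). Asymptotic behavior of weighted quadratic and cubic variations of fractional Brownian motion. *Ann. Probab.* **36** 2159–2175.

[17] Nourdin, I., Nualart, D. and Tudor, C. A. (2010). Central and non-central limit theorems for weighted power variations of fractional Brownian motion. *Ann. Inst. H. Poincaré Probab. Statist.* **46** 1055–1079.

[18] Nourdin, I. and Réveillac, A. (2009). Asymptotic behavior of weighted quadratic variations of fractional Brownian motion: the critical case $H=1/4$. *Ann. Probab.* **37** 2200–2230.

[19] Nualart, D. (2006). *The Malliavin Calculus and Related Topics*, 2nd ed. Springer.
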